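\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}

\begin{document}
\title{Scalar MSCR Codes via a Single Congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar minimum storage cooperative regenerating (MSCR) code is an $(n,k)$ MDS code with $d-k+t$ symbols per node, in which any $t$ lost nodes can be rebuilt by having each replacement receive one symbol from each of $d$ survivors and one from each other replacement. Zhang and Zhang constructed such codes for all $d\geq\max\{2k-1-t,k\}$. We give a short proof of their theorem for the whole parameter range and over the same fields. The file is a polynomial with $F(x,y)\equiv F(y,x)$ modulo $x^{\mu}-y^{\mu}$, where $\mu=d-k+1$, and node $a$ stores $F(a,y)$. One division with remainder then passes from $F(x,a)$ to $F(a,y)$, which gives cooperative repair, and from $F(a,y)$ to $F(x,a)$, which gives data reconstruction. We also show how to avoid shortening altogether, and we give a short proof of the companion nonexistence theorem for $k<d<2k-2-t$.
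\end{abstract}

\section{Introduction}\label{sec1}
A distributed storage system spreads a file over $n$ nodes so that any $k$ of them determine it, and it must replace lost nodes without moving much data. Regenerating codes \cite{Dimakis} balance this repair traffic optimally against storage when nodes fail one at a time. For $t$ simultaneous failures, Hu et al.\ \cite{Hu} introduced cooperative repair, in which the $t$ replacement nodes, or newcomers, may also communicate with one another.

The minimum storage point of the resulting tradeoff \cite{ShumHu} defines the MSCR codes. Such a code is \emph{scalar} if every transmission during a repair is a single field element. Explicitly, let $1\leq k\leq d\leq n-t$. An $(n,k,d,t)$ scalar MSCR code over $\F$ encodes a file of $k\alpha$ symbols into $n$ nodes of
$$\alpha=d-k+t$$
symbols each, and has two properties.
\begin{enumerate}
\item \emph{Data reconstruction.} The contents of any $k$ nodes determine the file.
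\item \emph{Cooperative repair.} Any $t$ failed nodes can be restored exactly, as follows. In Phase 1, each newcomer chooses any $d$ surviving nodes as its helpers and receives one symbol from each. In Phase 2, it receives one symbol from each other newcomer, computed from that newcomer's Phase 1 data.
\end{enumerate}

The first scalar MSCR codes covered special cases, such as $d=k$ \cite{Shum}, $k=2$ \cite{LeScouarnec}, and $n=2k$ with $t=2$ \cite{ChenShum}. Ye and Barg \cite{YeBarg} reached all parameters, at the cost of a much larger $\alpha$. Zhang and Zhang \cite{ZZ} then proved that explicit scalar codes exist whenever $d\geq\max\{2k-1-t,k\}$, by extending the product matrix codes of Rashmi, Shah and Kumar \cite{RSK}. We know of no other proof for this range; a recent comparison of constructions is in \cite{ZXL}. The proof in \cite{ZZ} has three parts. Reconstruction rests on a decoding lemma for pairs of symmetric matrices from \cite{RSK}. Repair rests on a calculation with folded sums of the downloaded symbols, followed by a block elimination showing that the resulting system is invertible. These steps settle $d=2k-1-t$, and larger $d$ is reached by converting the code to systematic form and shortening it.

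In this paper, one interpolation lemma (Lemma~\ref{lem:key}) replaces both the decoding lemma and the repair calculation, and a dimension count replaces the conversion to systematic form. All parameters are treated together, and no earlier result is used. The code in the main proof is that of \cite{ZZ}. Our contribution is the observation that both of its properties follow from one congruence, used once in each direction.

Several ingredients are borrowed. The pair of symmetric arrays and the use of imaginary all-zero nodes come from \cite{RSK}. Polynomial descriptions of the single-failure product matrix codes are known \cite{DW,PB,WMLZLL}. The communication pattern, in which each newcomer interpolates one section of a bivariate polynomial and passes values of it to the others, was used by Wang and Zhang \cite{WZ} at the minimum bandwidth point, where a node stores both sections.

Section~\ref{sec2} proves the lemma, and Section~\ref{sec3} deduces the theorem of Zhang and Zhang (Corollary~\ref{cor:main}). These two sections contain the whole proof. Section~\ref{sec4} gives variants that need no shortening, Section~\ref{sec5} reproves the nonexistence theorem of \cite{ZZ}, and Section~\ref{sec6} concludes.

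\section{The polynomial framework}\label{sec2}
Put $\mu=d-k+1$. For $F\in\F[x,y]$ and $a\in\F$, call the univariate polynomials $F(a,X)$ and $F(X,a)$ the \emph{row} and the \emph{column} of $F$ at $a$. We use polynomials of the form
\begin{equation}\label{eq:F}
F(x,y)=S(x,y)+x^{\mu}\,T(x,y),
\end{equation}
where $S$ and $T$ are symmetric in $x$ and $y$. They satisfy
\begin{equation}\label{eq:key}
F(x,y)-F(y,x)=(x^{\mu}-y^{\mu})\,T(x,y).
\end{equation}
In particular, $F$ determines $T$, and hence $S$.

\begin{lemma}\label{lem:key}
Let $F$ be as in (\ref{eq:F}), let $a\in\F$, and let $J\subseteq\F$ satisfy $b^{\mu}\neq a^{\mu}$ for all $b\in J$. Let $f$ be either the row or the column of $F$ at $a$, and let $h$ be the other one. If $\deg f<\mu+|J|$, then $f$ can be computed linearly from $h$ and the values $f(b)$, $b\in J$.
\end{lemma}
\begin{proof}
By (\ref{eq:key}), $f$ and $h$ leave the same remainder $r$ on division by $X^{\mu}-a^{\mu}$. So $r$ is known, and $f=r+(X^{\mu}-a^{\mu})Q$ with $\deg Q<|J|$. Interpolate $Q$ from its values
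$$Q(b)=\frac{f(b)-r(b)}{b^{\mu}-a^{\mu}},\qquad b\in J.\qedhere$$
\end{proof}

\section{MSCR codes with $d\geq\max\{2k-1-t,k\}$}\label{sec3}
Put $\delta=d-(2k-1-t)\geq0$, so that $k+\delta=\alpha+1$. Choose $n+\delta$ elements of $\F$ with distinct $\mu$-th powers. Use $n$ of them as the names of the nodes, and let $Z$ be the set of the other $\delta$.

Let $V$ be the space of polynomials (\ref{eq:F}) in which $S$ and $T$ have degree less than $\alpha$ in each variable, and whose rows at the points of $Z$ are zero. Every $F\in V$ satisfies
\begin{equation}\label{eq:deg}
\deg_xF<\mu+\alpha=d+\delta,\qquad \deg_yF<\alpha=\mu+t-1.
\end{equation}
The pairs $(S,T)$ form a space of dimension $\alpha(\alpha+1)$, distinct pairs give distinct $F$, and each zero row imposes $\alpha$ linear conditions. Hence
\begin{equation}\label{eq:dim}
\dim V\geq\alpha(\alpha+1)-\delta\alpha=k\alpha.
\end{equation}
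The file is represented by some $F\in V$, and \emph{node $a$ stores the $\alpha$ coefficients of the row $F(a,X)$}.

\begin{theorem}[Data reconstruction]\label{thm:rec}
For any set $K$ of $k$ nodes, the map sending $F\in V$ to its rows at $K$ is a bijection $V\to\F^{k\alpha}$.
\end{theorem}
\begin{proof}
Given the rows at $K$, we know the rows at all $\alpha+1$ points of $L=K\cup Z$. Fix $a\in L$. The column at $a$ has degree less than $\mu+\alpha$, and its values $F(b,a)$ at the $\alpha$ points $b\in L\setminus\{a\}$ can be read from the known rows. So Lemma~\ref{lem:key} gives this column. As $\deg_yF<\alpha$, the columns at $L$ give $F$ by interpolation. Thus the map is injective, and by (\ref{eq:dim}) it is bijective.
\end{proof}

This proof is also an explicit systematic encoder: take the file to be the rows at $k$ chosen nodes, and compute $F$ as above.

\begin{theorem}[Cooperative repair]\label{thm:rep}
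Any set $R$ of $t$ failed nodes can be repaired cooperatively, with any choice of $d$ helpers for each newcomer.
\end{theorem}
\begin{proof}
In Phase 1, each helper $b$ of the newcomer $a\in R$ evaluates its row at $a$ and sends $F(b,a)$. The column at $a$ has degree less than $d+\delta$ and vanishes on $Z$, so the newcomer can interpolate it.

In Phase 2, each other newcomer $b\in R$ evaluates its column at $a$ and sends $F(a,b)$. Now newcomer $a$ knows its column and $t-1$ values of its row. The row has degree less than $\mu+t-1$, so Lemma~\ref{lem:key} with $J=R\setminus\{a\}$ gives the row.
\end{proof}

Together, the two theorems prove the main result of \cite{ZZ}.

\begin{corollary}\label{cor:main}
Let $k,t\geq1$ and $\max\{2k-1-t,k\}\leq d\leq n-t$. An explicit linear systematic $(n,k,d,t)$ scalar MSCR code exists over every field $\F$ that contains $n+\delta$ elements with distinct $\mu$-th powers. The symbol sent by a helper depends only on its own contents and on the newcomer it serves.
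\end{corollary}

There are $1+(q-1)/\gcd(\mu,q-1)$ distinct $\mu$-th powers in $\F$. So every $q>\mu(n+\delta-1)$ is admissible, and so is every $q\geq n+\delta$ with $\gcd(\mu,q-1)=1$.

\begin{remark}
The coefficient arrays of $S$ and $T$ are the two symmetric matrices of \cite{ZZ}, and $Z$ is the set of shortened nodes. The hypothesis on the field is the one needed there, except that $0$ is now allowed as an evaluation point. The folded sums in \cite[Sec.~IV]{ZZ} are the coefficients of the remainder $r$ in Lemma~\ref{lem:key}. The block matrix shown there to be invertible is the matrix of the map $f\mapsto\big(r,(f(b))_{b\in J}\big)$.
\end{remark}

\section{MSCR codes without shortening}\label{sec4}
At the price of two cases, the set $Z$ can be removed, so that the file symbols are simply free coefficients. This section is not needed for Corollary~\ref{cor:main}. The zero block used below is modelled on the minimum bandwidth codes of \cite{RSK,WZ}. For $t=1$, a product matrix construction without shortening was given by Lin et al.\ \cite{Lin}, and for $d=k$ the second code below is that of Shum \cite{Shum}.

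\begin{theorem}\label{thm:short}
In Corollary~\ref{cor:main}, if $t\leq k$ it suffices that $\F$ contain $n$ elements with distinct $\mu$-th powers, and if $t\geq k$ it suffices that $q\geq n$.
\end{theorem}
\begin{proof}
In both cases we exhibit a $k\alpha$-dimensional space of polynomials $F$ with $\deg_xF<d$ and $\deg_yF<\alpha$. Node $a$ stores the row at $a$, and the symbols sent during repair are those of Theorem~\ref{thm:rep}. So each newcomer learns its column in Phase 1, and $t-1$ values of its row in Phase 2.

Let $t\leq k$, so that $k-1\leq\alpha\leq d$. In (\ref{eq:F}), let $S$ have degree less than $\alpha$ in each variable and no monomial divisible by $x^ky^k$. Let $T$ have degree less than $k-1$ in each variable. Then $S$ has $\sum_{i=0}^{k-1}(\alpha-i)=k\alpha-\binom k2$ free coefficients and $T$ has $\binom k2$. Lemma~\ref{lem:key} completes the repair as before. For reconstruction, suppose that the rows at a set $K$ of $k$ nodes are zero. Since $d=\mu+k-1$, Lemma~\ref{lem:key} with $J=K\setminus\{a\}$ shows that the column at each $a\in K$ is zero too. Hence $\prod_{a\in K}(x-a)(y-a)$ divides $F$. If $F$ were nonzero, its lexicographically leading monomial would be divisible by $x^ky^k$. Neither $S$ nor $x^\mu T$ has such a monomial, so $F=0$.

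Let $t\geq k$. Name the nodes by any $n$ distinct elements, and take
$$F(x,y)=A(x,y)+y^tB(x,y)+x^kB(y,x),$$
where $A$ and $B$ are arbitrary subject to $\deg_xA<k$, $\deg_xB<k$, $\deg_yA<t$ and $\deg_yB<d-k$. They have $k\alpha$ coefficients in total. The quotient of the row at $a$ by $X^t$ and the quotient of the column at $a$ by $X^k$ are both $B(a,X)$. So any $k$ rows determine $B$, and then $A$. In a repair, newcomer $a$ reads $B(a,X)$ and $F(a,a)$ from its column. It then knows the value of its row at all $t$ failed nodes, which determines the remaining $t$ coefficients.
\end{proof}

\section{Nonexistence of linear scalar MSCR codes for $k<d<2k-2-t$}\label{sec5}
Zhang and Zhang also proved a partial converse, extending the single-failure theorem of Shah et al.\ \cite{Shah}. We keep the strategy of those papers, and shorten the argument by choosing bases in which the alignment conditions concern common eigenvectors. This viewpoint is familiar from \cite{SuhR,TWB}.

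\subsection{Linear MSCR codes with invariant repair spaces}
Write $[k]=\{1,\ldots,k\}$, and let the column vector $\mathbf c_j\in\F^\alpha$ be the contents of node $j$. A code is linear if its encoding and all its repair operations are linear.

\begin{definition}
A linear scalar MSCR code has invariant repair spaces if there are row vectors $\mathbf s_{j\to i}$ such that, up to a nonzero factor, helper $j$ always sends $\mathbf s_{j\to i}\mathbf c_j$ to newcomer $i$, whatever the other failed nodes and helpers are.
\end{definition}

The codes of Sections~\ref{sec3} and~\ref{sec4} have this property. Consider any code that has it, with $d>k$. After discarding nodes we may assume $n=d+t=k+\alpha$, so that every survivor is a helper. By data reconstruction, $\mathbf c_1,\ldots,\mathbf c_k$ can be chosen freely, and each node $p$ in the set $P$ of the $\alpha$ remaining nodes stores
$$\mathbf c_p=\sum_{j\in[k]}A_{p,j}\mathbf c_j.$$
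Each matrix $A_{p,j}$ is invertible, since the nodes in $\{p\}\cup([k]\setminus\{j\})$ determine $\mathbf c_j$.

\subsection{Interference alignment and nonexistence}
\begin{lemma}[Interference alignment]\label{lem:ia}
Let $i\in[k]$, and let $p,p'\in P$ be distinct.

(a) The vectors $\mathbf s_{p\to i}A_{p,i}$ and $\mathbf s_{p'\to i}A_{p',i}$ are linearly independent.

(b) For $j\in[k]\setminus\{i\}$, the vector $\mathbf s_{p\to i}A_{p,j}$ is nonzero and is a multiple of $\mathbf s_{j\to i}$.
\end{lemma}
\begin{proof}
Let node $i$ fail together with $t-1$ nodes of $P\setminus\{p,p'\}$, which is possible because $d>k$. Newcomer $i$ receives $\mathbf s_{j\to i}\mathbf c_j$ for $j\in[k]\setminus\{i\}$, and $\alpha$ further symbols. Write the vector of these further symbols as $\sum_{j\in[k]}W_j\mathbf c_j$. Two rows of the $\alpha\times\alpha$ matrix $W_j$ are $\mathbf s_{p\to i}A_{p,j}$ and $\mathbf s_{p'\to i}A_{p',j}$. Linear repair means that
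$$\mathbf c_i=D\sum_{j\in[k]}W_j\mathbf c_j+\sum_{j\in[k]\setminus\{i\}}\mathbf u_j\,\mathbf s_{j\to i}\mathbf c_j$$
identically, for some matrix $D$ and column vectors $\mathbf u_j$. Comparing coefficients of $\mathbf c_i$ shows that $W_i=D^{-1}$, which proves (a) and shows that $\mathbf s_{p\to i}\neq0$. Comparing coefficients of $\mathbf c_j$ gives $W_j=-W_i\mathbf u_j\mathbf s_{j\to i}$, which proves (b).
\end{proof}

\begin{theorem}
If $k<d<2k-2-t$, then no linear $(n,k,d,t)$ scalar MSCR code has invariant repair spaces.
\end{theorem}
\begin{proof}
Suppose that such a code exists, and note that $k\geq\alpha+3$. Fix $p_0\in P$. Change basis in each node $p\in P$ so that $A_{p,k}$ is the identity, and then in each node $j<k$ so that $A_{p_0,j}$ is the identity. For $i<k$ put $\mathbf v_i=\mathbf s_{k\to i}$. By Lemma~\ref{lem:ia}(b), used first with $j=k$ and then with $p=p_0$, the vector $\mathbf v_i$ is nonzero and every helper of node $i$ uses a nonzero multiple of it. For $i<k$, the lemma now says the following.
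\begin{itemize}
\item[(i)] $\mathbf v_i$ is a left eigenvector of $A_{p,j}$ for all $p\in P$ and $j\in[k]\setminus\{i\}$.
\item[(ii)] $\mathbf v_i$ is not a left eigenvector of $A_{p,i}$ for $p\neq p_0$.
\end{itemize}
The $\alpha+1$ vectors $\mathbf v_2,\ldots,\mathbf v_{\alpha+2}$ are linearly dependent. Let $I$ index a minimal dependent subfamily.

Suppose that $|I|=\alpha+1$. Then these vectors span $\F^\alpha$ and satisfy, up to scaling, exactly one linear relation, in which every coefficient is nonzero. Take $p\neq p_0$. By (i) they are all eigenvectors of $A_{p,1}$, and applying $A_{p,1}$ to the relation shows that their eigenvalues are equal. So $A_{p,1}$ is scalar, contradicting (ii).

Suppose instead that $|I|\leq\alpha$. Fix $i\in I$, and enlarge $I$ to a set $I'\subseteq[k-1]$ of size $\alpha$. The span $U$ of $\{\mathbf v_l:l\in I'\setminus\{i\}\}$ has dimension less than $\alpha$ and contains $\mathbf v_i$. By (i), $UA_{p,i}\subseteq U$ for all $p\in P$. Choose a codeword in which $\mathbf c_i$ is nonzero and annihilated by $U$, and $\mathbf c_j=0$ for the other $j\in[k]$. Then $\mathbf v_l\mathbf c_p=\mathbf v_lA_{p,i}\mathbf c_i=0$ for all $l\in I'$ and $p\in P$. Let $t$ nodes of $I'$ fail, among them $i$; this is possible as $t\leq\alpha$. Every symbol sent in Phase 1 is zero, so the newcomers cannot distinguish this codeword from the zero codeword. Hence $\mathbf c_i$ is not recovered, a contradiction.
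\end{proof}

\section{Conclusions}\label{sec6}
The existence of scalar MSCR codes for $d\geq\max\{2k-1-t,k\}$ comes down to the fact that the row and the column of $F$ at $a$ agree modulo $X^\mu-a^\mu$. Reconstruction uses this to recover columns from rows, and repair uses it to recover rows from columns. The arguments here leave open the boundary case $k<d=2k-2-t$, and the question of whether $q\geq n$ always suffices when $t<k$.

\end{document}
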